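\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\res}{res}
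\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-degenerate solutions of the associative Yang-Baxter equation]{On the classification of non-degenerate solutions of the associative Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{associative Yang-Baxter equation, associative conformal algebra, Rota-Baxter operator, double construction, Belavin-Drinfeld classification}

\begin{abstract}
We prove an associative analogue of the Belavin-Drinfeld theorem. It concerns the associative conformal Yang-Baxter equation for matrix-valued functions, which is Polishchuk's equation for a tensor $r(u;z,y)$. We assume only that $r$ is meromorphic, antisymmetric and non-degenerate: its pole at $u=0$ is arbitrary, and it need not depend on $z-y$ alone. Up to equivalence, such a solution is independent of $z,y$, or it is elliptic, trigonometric or rational. The first three classes are given by closed formulas. The trigonometric class is governed by an extension of associative Belavin-Drinfeld structures with arbitrary permutations and matrix parameters. The rational solutions are described by Connes cocycles on families of subspaces of the matrix algebra.
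\end{abstract}

\maketitle

\section{Introduction}

Antisymmetric infinitesimal (ASI) bialgebras are the associative counterpart of Lie bialgebras, and their basic examples come from the associative Yang-Baxter equation (\cite{Ag,Bai}). Hong and Bai (\cite{HB}) carried this theory over to associative conformal algebras. They described ASI conformal bialgebras by double constructions, obtained them from an associative conformal Yang-Baxter equation, and produced solutions of that equation from $\mathcal O$-operators. This leaves the problem of finding all solutions. The model for an answer is the theorem of Belavin and Drinfeld (\cite{BD}). For a simple Lie algebra, a non-degenerate solution with a spectral parameter is elliptic, trigonometric or rational, and the first two classes can be listed. The third was reduced to finite-dimensional data by Stolin (\cite{St}).

Let $M=\Mat_n(\CC)$. With spectral parameters, the associative equation reads
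\begin{multline}\label{aybe}
r^{12}(-u';z_1,z_2)\,r^{13}(u+u';z_1,z_3)-r^{23}(u+u';z_2,z_3)\,r^{12}(u;z_1,z_2)\\
+r^{13}(u;z_1,z_3)\,r^{23}(u';z_2,z_3)=0,
\end{multline}
where $r$ is a meromorphic function near $0\in\CC^3$ with values in $M\otimes M$. We call $r$ {\bf antisymmetric} if $r^{21}(-u;y,z)=-r(u;z,y)$, and {\bf non-degenerate} if its generic value is a non-degenerate tensor. If $r$ is a polynomial in $u$ alone, then \eqref{aybe} is the equation of \cite{HB} for the current conformal algebra $\Cur(M)$. In general it is the same equation with $M$ replaced by $M$-valued functions and with poles allowed. It had been found by Polishchuk (\cite{P1}, see also \cite{BK}) in the study of Massey products.

The known classification results restrict the dependence on $u$. Polishchuk (\cite{P1,P2}), extending work of Schedler (\cite{Sch}), determined the elliptic and trigonometric solutions of the form
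\begin{equation}\label{standard}
r(u;z,y)=\frac{1\otimes 1}{u}+r_0(z-y)+u\,r_1(z-y)+\cdots.
\end{equation}
The trigonometric ones correspond to associative Belavin-Drinfeld structures, and they were realized geometrically in \cite{LP,P3}. Solutions independent of $z,y$ were listed in \cite{P2}. Solutions independent of $u$ were studied in \cite{P2} and classified by Abedin (\cite{Ab}). However, there are non-degenerate solutions of none of these kinds. For instance, Burban and Henrich (\cite{BH}) constructed elliptic solutions with poles of higher order at $u=0$. As far as we know, neither a trichotomy nor a list of the elliptic and trigonometric solutions was available in general. We prove both. The theorem is stated in the operator notation of Section 2, where equivalence is also defined.

\begin{thm}\label{main}
Every non-degenerate antisymmetric solution of \eqref{aybe} is equivalent to one of the following:
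\begin{enumerate}
\item[(a)] $(u+\ad B)^{-1}$, where $B\in M$;
\item[(b)] the elliptic solution \eqref{ell}, attached to an elliptic curve, a factorization $n=mk$, a primitive $m$-th root of unity and a matrix $B\in\Mat_k(\CC)$;
\item[(c)] the trigonometric solution \eqref{trig}, attached to a datum as in Definition \ref{tdatum};
\item[(d)] the rational solution attached to a datum as in Definition \ref{rdatum}. It is the sum of $1/(z-y)$ and a polynomial of degree at most one in each of $z,y$.
\end{enumerate}
Conversely, all of these are non-degenerate antisymmetric solutions.
\end{thm}

Class (b) combines the solutions of \cite{P1} ($k=1$) with those of \cite{BH} ($m=1$). In class (c), the cyclic permutation of \cite{Sch,P2} becomes an arbitrary permutation, and each of its cycles carries its own multiplicity, monodromy matrix and scale for $u$. Class (d) contains arbitrary functions of $u$, so it has no list with finitely many parameters. We do not decide when two data give equivalent solutions.

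The main idea is that, whatever the pole at $u=0$, the subspaces of $M((z))$ defined by a solution have a limit as $u\to0$. This limit is a Lagrangian subalgebra, possibly without a unit, and it controls the whole family. We attach a curve to it in the manner of Krichever and Mumford (\cite{Mu}). Curves and orders were used for related problems in \cite{Ab,P3}. The gluing of two parabolic subalgebras in Section 6 appears in \cite{P3} for the solutions \eqref{standard}. The refinement of flags in Lemma \ref{monomial} is modelled on the procedure of B\'edard and Lusztig (\cite{Lu}). Section 7 adapts Stolin's method, which Abedin applied to solutions independent of $u$.

The plan is as follows. Section 2 gives the operator form of the equation and determines the poles. Section 3 constructs the curve, and Section 4 treats genus one. In Section 5 the solutions of genus zero are translated into double constructions. These are classified in Sections 6 and 7.

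Throughout, ``generic'' means outside a countable union of proper analytic subsets. For a space $X$ of scalar functions, $M(X)$ denotes the $n\times n$ matrices with entries in $X$. Scalars are identified with scalar matrices and with scalar operators.

\section{Preliminaries on the associative Yang-Baxter equation}

We pass to the operator form of the equation and normalize the poles of a solution.

To $r=\sum p_i\otimes q_i$ we attach the operator $Ta=\sum \tr(q_ia)\,p_i$ on $M$. Pair the second and third factors of \eqref{aybe} with $a,b\in M$, and rename $(-u',u+u')$ as $(u,u')$. Then $r$ is an antisymmetric solution if and only if
\begin{gather}
\begin{split}\label{rb}
T(u;z,y)a\cdot T(u';z,y')b={}&T(u+u';z,y)\big(a\cdot T(u';y,y')b\big)\\
&+T(u+u';z,y')\big(T(u;y',y)a\cdot b\big),
\end{split}\\
\tr\big(T(u;z,y)a\cdot b\big)=-\tr\big(a\cdot T(-u;y,z)b\big)\label{skew}
\end{gather}
for all $a,b\in M$. From now on, a {\bf solution} is a meromorphic, generically invertible $T$ satisfying \eqref{rb} and \eqref{skew}.

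\begin{rmk}\label{conformal}
By \cite[Corollary 6.3]{HB}, an antisymmetric tensor solves the associative conformal Yang-Baxter equation in $\Cur(M)$ if and only if the associated map $R(\partial)\in\End(M)[\partial]$ is a Rota-Baxter operator of weight zero. With $u=-\lambda$ and $u'=\lambda+\partial$, this means
$$R(u)a\cdot R(u')b=R(u+u')\big(a\cdot R(u')b+R(u)a\cdot b\big).$$
Equation \eqref{rb} is this identity for an integral operator with kernel $T$.
\end{rmk}

\begin{defi}
A solution is {\bf equivalent} to those obtained from it by shrinking the domain and by the following operations, which preserve \eqref{rb} and \eqref{skew}:
\begin{enumerate}
\item[(1)] multiplying $T$, or the variable $u$, by a nonzero constant;
\item[(2)] choosing a new local coordinate, the same for $z$ and $y$, centered at any point of the $z$-disc;
\item[(3)] a {\bf gauge transformation} $T\mapsto\Psi(u,z)^{-1}T(u;z,y)\Psi(u,y)$, where $\Psi(u,z)=e^{u\gamma(z)}\Ad\varphi(z)$ with $\gamma$ and $\varphi$ holomorphic near $0$, with values in $\CC$ and $\GL_n(\CC)$.
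\end{enumerate}
\end{defi}

The rest of this section extends arguments of \cite[Section 1]{P2}; see also \cite{He}.

\begin{lem}\label{easy}
{\rm (1)} Let $\psi(u)\in\End(M)$ be meromorphic and not identically zero, with $\psi(u+u')(ab)=\psi(u)a\cdot\psi(u')b$. Then $\psi(u)=e^{cu}\Ad\varphi$ for some $c\in\CC$ and $\varphi\in\GL_n(\CC)$.

{\rm (2)} Let $\alpha,\beta\in\End(M)$ satisfy $\alpha(a)b+a\beta(b)=0$ for all $a,b$. Then $\alpha$ is right multiplication by $\alpha(1)$, and $\beta$ is left multiplication by $-\alpha(1)$.
\end{lem}

\begin{proof}
(1) If $\psi(u)a=0$ with $a\ne0$, then $\psi(u'+u+u'')$ kills $MaM=M$ for generic $u',u''$, which is excluded. So $\psi(u)$ is invertible. Since $\psi(u)1\cdot\psi(u')a=\psi(u+u')a=\psi(u')a\cdot\psi(u)1$, the matrix $\psi(u)1$ is scalar. It is multiplicative in $u$, so it equals $e^{cu}$. Then $e^{-cu}\psi(u)$ is a constant automorphism of $M$.

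(2) Put $a=1$, and then $b=1$.
\end{proof}

\begin{pro}\label{nopole}
A solution without a pole along $z=y$ is equivalent to $(u+\ad B)^{-1}$ for some $B\in M$. Each of these operators is a solution.
\end{pro}

\begin{proof}
Choose the origin so that $S(u)=T(u;0,0)$ is defined and $T(u;z,0)$ is generically invertible. Putting $y=y'=0$ in \eqref{rb}, we get
\begin{equation}\label{zero}
T(u;z,0)a\cdot T(u';z,0)b=T(u+u';z,0)\big(a\cdot S(u')b+S(u)a\cdot b\big).
\end{equation}
Hence $S\neq0$. Comparing \eqref{zero} with its value at $z=0$, we see that Lemma \ref{easy}(1) applies to $S(u)T(u;z,0)^{-1}$ for generic $z$. So $S$ is generically invertible and $T(u;z,0)=\Psi(u,z)S(u)$, where $\Psi$ is a gauge transformation with $\Psi(u,0)=1$. After applying it, $T(u;z,0)=S(u)$, and $T(u;0,y)=S(u)$ by \eqref{skew}.

Put $\delta=T-S$. Equation \eqref{rb} at $z=0$ gives $a\cdot\delta(u';y,y')b+\delta(u;y',y)a\cdot b=0$. By Lemma \ref{easy}(2), $\delta$ is both a left and a right multiplication. So it is a scalar, independent of $u$, with $\delta(y,y')=-\delta(y',y)$. Now \eqref{rb} at $y=y'$ reduces to $\delta(z,y)^2=0$. Thus $T=S$.

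For $D=S^{-1}$, equation \eqref{rb} says $D(u+u')(ab)=D(u)a\cdot b+a\cdot D(u')b$. Putting $a=1$ or $b=1$ shows that $D(u)1=cu$ is scalar and that $D(u)-cu$ is a constant derivation. So $D=cu+\ad B$ with $c\ne0$, and we rescale $u$. Conversely, the inverse of such an operator satisfies \eqref{rb} and \eqref{skew}.
\end{proof}

\begin{pro}\label{pole}
A solution with a pole along $z=y$ is equivalent to one of the form
\begin{equation}\label{normal}
T(u;z,y)=\frac1{z-y}+R(u;z,y),
\end{equation}
where $u^lR$ is holomorphic on a polydisc around $0$ for some $l\ge0$.
\end{pro}

\begin{proof}
Let $\varrho(u,y)(z-y)^{-k}$ be the leading term of $T$. The left side of \eqref{rb} has no pole along $y=y'$, so
$$a\cdot\varrho(u',y)b+(-1)^k\varrho(u,y)a\cdot b=0.$$
By Lemma \ref{easy}(2), $\varrho$ is a scalar function of $y$ alone. If $k>1$, the coefficient of $(y-y')^{1-k}$ in \eqref{rb}, with $b=1$, shows that $\partial_yT=T\circ H$ with $H$ independent of $z$. This is impossible, because $\partial_yT$ has a pole of higher order than $T$. So $k=1$.

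Let $D$ be a polar component of $T(u;z,y)$, not of the form $z=\mathrm{const}$. By non-degeneracy, $D$ gives a polar component of the left side of \eqref{rb}, in the variables $u,u',z,y,y'$. It is therefore a polar component of one of the four values of $T$ on the right. Since it does not involve $u'$ or $y'$, it is defined by an equation in $(z,y)$ alone or in $(u,y)$ alone. By \eqref{skew}, it is also defined by an equation in $(z,y)$ alone or in $(u,z)$ alone. So every polar component is either defined in $(z,y)$ alone or has the form $u=\mathrm{const}$.

Move the origin to a generic point of the diagonal and shrink the polydisc. Only the poles $u=0$ and $z=y$ can remain. Finally, take $\int dz/\varrho(z)$ as the new coordinate.
\end{proof}

\section{The curve of a solution}

We attach to a solution of the form \eqref{normal} a Lagrangian subalgebra of $M((z))$, and show that it lives on a curve of genus at most one.

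Let $U$ be the $u$-disc, $U^*=U\setminus\{0\}$, and let $\FF$ be the field of meromorphic functions on $U$. Expand
$$T(u;z,y)a=\sum_{j\ge0}w_{j,a}(u,z)\,y^j,\qquad w_{j,a}=az^{-j-1}+(\text{regular at }z=0).$$
For $u\in U^*$, let $W_u\subset M((z))$ be the span of the $w_{j,a}(u,\cdot)$. Then $M((z))=W_u\oplus M[[z]]$, and $W_u$ determines $T(u;\cdot,\cdot)$. We give $M((z))$ the form $\langle x,x'\rangle=\res_{z=0}\tr(xx')\,dz$.

\begin{lem}\label{Wu}
If $u,u',u+u'\in U^*$, then $W_uW_{u'}\subset W_{u+u'}$ and $W_u^\perp=W_{-u}$.
\end{lem}

\begin{proof}
Write $T''(y)$ for $T(u+u';z,y)$. The right side of \eqref{rb} is
$$\frac{T''(y)-T''(y')}{y-y'}(ab)+T''(y)\big(a\cdot R(u';y,y')b\big)+T''(y')\big(R(u;y',y)a\cdot b\big).$$
Its Taylor coefficients in $y,y'$ lie in $W_{u+u'}$, which proves the first claim. By \eqref{skew}, the residues of $\tr(T(u;z,y)a\cdot T(-u;z,y')b)\,dz$ at $z=y$ and $z=y'$ cancel. So $W_{-u}\subset W_u^\perp$. Equality follows from $W_u^\perp\cap M[[z]]=0$.
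\end{proof}

Let $W\subset M(\FF((z)))$ be the $\FF$-span of the $w_{j,a}$. Call $w\in W$ regular if all its coefficients are holomorphic at $u=0$. Let $W_0$ be the space of values at $u=0$ of regular elements. It consists of convergent Laurent series.

\begin{lem}\label{W0}
$W_0$ is a subalgebra of $M((z))$, possibly without a unit, and $W_0^\perp=W_0$. The spaces $W_u$ and $W$ are $W_0$-bimodules. Moreover, $W_0\cap M[[z]]$ has finite dimension and $W_0+M[[z]]$ has finite codimension.
\end{lem}

\begin{proof}
For regular $w$, we have $w(\delta)W_u+W_uw(\delta)\subset W_{u+\delta}$. A series lies in $W_u$ exactly when it equals the combination of the $w_{j,a}(u,\cdot)$ with the same polar part. So we may let $\delta\to0$. Hence $W_u$ and $W$ are stable under multiplication by $W_0$ on both sides. This multiplication preserves regularity, so $W_0W_0\subset W_0$. Similarly, $\langle w(\delta),w'(-\delta)\rangle=0$ gives $W_0\subset W_0^\perp$.

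Let $h=\dim(W_0\cap M[[z]])$, and let $h'$ be the codimension of $W_0+M[[z]]$. If $x\in zM[[z]]$ and $xW_u\subset W_u$, then $xw_{0,1}\in W_u\cap M[[z]]=0$, so $x=0$. Hence $h\le n^2$.

Consider the regular elements of $W$ with a pole of order at most $m$ in $z$. By Proposition \ref{pole}, they form a free module of rank $mn^2$ over the local ring of $\FF$ at $u=0$. The values of a basis at $u=0$ are linearly independent, since a regular element which vanishes there is $u$ times a regular element. So $\dim(W_0\cap z^{-m}M[[z]])\geq mn^2$ for all $m$, which gives $h'\le h$. On the other hand,
$$W_0\cap M[[z]]\subset W_0^\perp\cap M[[z]]=(W_0+M[[z]])^\perp.$$
So $h=h'$, and this inclusion is an equality. Also, $W_0^\perp+M[[z]]$ lies in $(W_0\cap M[[z]])^\perp$, which has codimension $h$. Hence it equals $W_0+M[[z]]$. The two equalities give $W_0^\perp=W_0$.
\end{proof}

\begin{thm}\label{curve}
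Let $Z=\CC+(W_0\cap\CC((z)))$, and let $K$ be its field of fractions. After rescaling $z$ and $T$, one of the following holds:
\begin{enumerate}
\item[(1)] $K$ is the field of elliptic functions of $z$ for a lattice $\ZZ+\ZZ\tau$;
\item[(2)] $K=\CC(e^z)$;
\item[(3)] $K=\CC(z)$.
\end{enumerate}
Let $E$ be the smooth projective curve of $K$, and let $p$ be the point $z=0$. Then $Z\subset\cO(E\setminus p)$, and $W$ is finitely generated of rank $n^2$ over $Z\otimes\FF$. After a gauge transformation, there is a vector bundle $\cE\subset K^n$ on $E$, with stalk $\cO_p^n$ at $p$, such that
\begin{equation}\label{sandwich}
\mathfrak cA\subset W_0\subset A:=H^0(E\setminus p,\End\cE).
\end{equation}
Here $\mathfrak c$ is the ideal of those $h\in\cO(E\setminus p)$ for which $h\,dz$ is regular on $E\setminus p$.
\end{thm}

\begin{proof}
By Lemma \ref{W0}, for large $m$ every $az^{-m}$ is the leading term of an element of $W_0$. There is a multilinear polynomial whose values on $n\times n$ matrices are scalar and not all zero (\cite{Ra}). Evaluating it on such elements shows that all large pole orders occur in $Z$. By the proof of Lemma \ref{W0}, $Z\cap z\CC[[z]]=0$.

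Fix $\xi\in Z$ with a pole of order $k>0$. Elements of least pole order in each residue class modulo $k$ form a basis of $Z$ over $\CC[\xi]$. So $[K:\CC(\xi)]=k$. The order at $z=0$ defines a point $p\in E$, at which $\xi$ has a pole of order $k$. Thus $p$ is the only pole of $\xi$, the integral closure of $Z$ is $\cO(E\setminus p)$, and the completion of $K$ at $p$ is $\CC((z))$. Counting leading terms in the same way shows that $W_0$ and $W$ are finitely generated of rank $kn^2$ over $\CC[\xi]$ and $\FF[\xi]$ respectively. So they have rank $n^2$ over $Z$ and $Z\otimes\FF$.

The $K$-algebra $KW_0$ has dimension $n^2$ and spans $M((z))$ over $\CC((z))$. It is therefore central simple, and by Tsen's theorem it is isomorphic to $M(K)$. By the Skolem-Noether theorem, $\varphi^{-1}KW_0\varphi=M(K)$ for an invertible matrix $\varphi$ of convergent Laurent series. Since $K$ is dense in $\CC((z))$, we may multiply $\varphi$ by an element of $\GL_n(K)$ to make it holomorphic and invertible at $0$. After this gauge transformation, $KW_0=M(K)$. The $\cO(E\setminus p)$-algebra generated by $W_0$ is a finite module, so it preserves a lattice in $K^n$. This lattice and $\cO_p^n$ define $\cE$, and $W_0\subset A$.

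Choose $0\neq h_0\in Z$ with $h_0A\subset W_0$. Since $W_0$ is isotropic, $\res_p(h\,dz)=0$ for all $h\in h_0^2\,\cO(E\setminus p)$. By Serre duality, a formal differential at $p$ which annihilates a nonzero ideal of $\cO(E\setminus p)$ is the expansion of a rational differential. So $dz$ is a rational differential on $E$.

Suppose that $h\in K$ and that $h\,dz$ is regular on $E\setminus p$. The residue theorem gives $hA\subset A^\perp\subset W_0^\perp=W_0\subset A$. This proves \eqref{sandwich}. It also shows that every such $h$ is regular on $E\setminus p$, so $dz$ has no zeros. Since its divisor has degree $2g(E)-2$, there are three possibilities. Either $g(E)=1$ and $dz$ is regular, or $g(E)=0$ and $dz$ has two simple poles, or $g(E)=0$ and $dz$ has one double pole. Integrating $dz$ gives (1), (2) and (3).
\end{proof}

\section{Elliptic solutions}

We construct the solutions of class (b) and show that they exhaust case (1) of Theorem \ref{curve}.

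Let $\Gamma=\ZZ+\ZZ\tau$, let $\vartheta$ be the odd theta function of $\Gamma$, and put
$$\Phi(x,v)=\frac{\vartheta'(0)\vartheta(x+v)}{\vartheta(x)\vartheta(v)}.$$
This function has residue $1$ at $v=0$. Under $v\mapsto v+1$ and $v\mapsto v+\tau$ it has the multipliers $1$ and $e^{-2\pi ix}$.

Write $\CC^n=\CC^m\otimes\CC^k$. Let $X,Y$ act on the first factor, with $X^m=Y^m=1$ and $XY=\zeta YX$, where $\zeta$ is a primitive $m$-th root of unity. Let $B$ be any operator on the second factor. For $\alpha\in\{0,\frac1m,\dots,\frac{m-1}m\}^2$, let $\pi_\alpha$ be the projection of $M$ onto the joint eigenspace where $\Ad X=e^{2\pi i\alpha_1}$ and $\Ad Y=e^{-2\pi i\alpha_2}$. Put
\begin{equation}\label{ell}
T(u;z,y)=\sum_\alpha e^{2\pi i\alpha_1(z-y)}\,\Phi(u+\ad B+\alpha_2+\alpha_1\tau,\;z-y)\,\pi_\alpha.
\end{equation}

\begin{thm}\label{thmell}
Formula \eqref{ell} defines a solution. Every solution in case {\rm(1)} of Theorem \ref{curve} is equivalent to one of these.
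\end{thm}

\begin{proof}
As a function of $z$, \eqref{ell} applied to $a$ has the multipliers
\begin{equation}\label{mult}
\Ad X,\qquad e^{-2\pi iu}\Ad(Ye^{-2\pi iB}).
\end{equation}
Modulo $\Gamma$, its only pole is a simple pole at $z=y$ with residue $a$. A scalar entire function with constant multipliers is a multiple of an exponential. Triangularizing the commuting operators \eqref{mult}, we see that for generic $u$ no nonzero entire function has these multipliers. The two sides of \eqref{rb} have the same multipliers and the same polar parts, so they agree. The residue theorem for the elliptic function $\tr(T(u;z,y)a\cdot T(-u;z,y')b)$ gives \eqref{skew}.

Now let $T$ be a solution in case (1). By \eqref{sandwich}, $W_0=A$ is an Azumaya algebra over $Z=\cO(E\setminus p)$. A bimodule over an Azumaya algebra is generated by its central elements. So $W=A\cN$, where $\cN=W\cap\FF((z))$. In particular $\cN=\tr W$, and hence $\FF((z))=\cN\oplus\FF[[z]]$. Thus $\cN$ and $\FF[[z]]$ define a line bundle without cohomology on the curve $E$ over the field $\FF$. It is nontrivial and has degree zero. So it corresponds to an $\FF$-point of $\operatorname{Pic}^0E$, that is, to a holomorphic map $U\to\CC/\Gamma$.

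For $x\in\CC$, let $L_x$ be the line bundle with multipliers $1,e^{-2\pi ix}$, and put $\cN(x)=H^0(E\setminus p,L_x)\subset\CC((z))$. We have obtained a holomorphic function $x(u)$ and a series $\chi\in1+z\FF[[z]]$ such that
$$W_u=\chi_u\,A\,\cN(x(u))$$
for generic $u$. The series converges, because $\chi=w_{0,1}/\Phi(x(u),z)$.

By Lemma \ref{Wu}, $\chi_u\chi_{u'}/\chi_{u+u'}$ is a nonzero global section of $L_{x(u+u')-x(u)-x(u')}$. So $x(u+u')-x(u)-x(u')$ is a constant element of $\Gamma$. After adding this constant to $x$ and changing $\chi$ accordingly, we have $x(u)=cu$ with $c\ne0$, and $\chi_u\chi_{u'}=\chi_{u+u'}$. The coefficients of $\log\chi$ are additive in $u$, so $\chi=e^{u\gamma(z)}$. After a gauge transformation and a rescaling of $u$,
$$W_u=H^0(E\setminus p,\End\cE\otimes L_u).$$

Since $W_u\cap M[[z]]=0$, we have $\Hom(\cE,\cE\otimes L_u)=0$. By the Riemann-Roch theorem, all indecomposable summands of $\cE$ then have the same slope, say $d/m$ in lowest terms. By Atiyah's classification (\cite{At}), such a bundle is the tensor product of a stable bundle of rank $m$ and degree $d$ with a semistable bundle of degree zero. The first has multipliers which are scalar functions times $X$ and $Y$. The second has multipliers $1$ and $e^{-2\pi iB}$ for some $B$ (see \cite[Section 8]{BK} and \cite[Section 3]{BH}). Passing to this trivialization of $\cE$ near $p$ is a gauge transformation. After it, $W_u$ consists of the functions with multipliers \eqref{mult} and poles in $\Gamma$. Hence $T$ is given by \eqref{ell}.
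\end{proof}

\section{Double constructions in genus zero}

We show that the solutions in cases (2) and (3) of Theorem \ref{curve} come from families of subspaces in a loop algebra. These families are analogues of the double constructions of \cite{Bai,HB}.

Let $E^\circ$ be the complement of the poles of $dz$. Put $t=e^z$ and $s=e^y$. We use the following notation:
$$\begin{array}{c|c|c|c|c}
&\kappa(z,y)&\cL&\mathfrak D&\widehat\cO\\ \hline
(2)&s/(t-s)&M[t,t^{-1}]&M((t))\times M((t^{-1}))&\CC[[t]]\times\CC[[t^{-1}]]\\
(3)&1/(z-y)&M[z]&M((z^{-1}))&\CC[[z^{-1}]]
\end{array}$$
In case (2), ``polynomial'' will mean Laurent polynomial in $t$ and $s$. Let $\fm$ be the radical of $\widehat\cO$. We embed $M(K)$ in $\mathfrak D$ by expansion at the poles of $dz$. We give $\mathfrak D$ the form $\sum\res\tr(xx')\,dz$, summed over these poles.

\begin{pro}\label{poly}
After a gauge transformation, $T-\kappa$ is a polynomial in both spectral parameters, with coefficients in $\End(M)\otimes\FF$.
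\end{pro}

\begin{proof}
Put $\cO^\circ=\cO(E^\circ\setminus p)$. The bundle $\cE$ is trivial over $E^\circ$. After a gauge transformation, \eqref{sandwich} therefore gives $\cO^\circ W_0=M(\cO^\circ)$. So $\cO^\circ W$ is an $M(\cO^\circ)$-bimodule, and it equals $M(\cN)$ for some $\cN\subset\FF((z))$. By Theorem \ref{curve}, $\cN$ is finitely generated of rank one over the principal ideal domain $\cO^\circ\otimes\FF$. Since $t-1$, respectively $z$, is a unit of $\cO^\circ$, there is a generator $\chi\in1+z\FF[[z]]$. It is a finite combination of entries of the $w_{j,a}$, so it is meromorphic in $(u,z)$. For generic $u$, we have $\cO^\circ W_u=\chi_uM(\cO^\circ)$.

By Lemma \ref{Wu}, $\eta(u,u')=\chi_u\chi_{u'}/\chi_{u+u'}$ lies in $\cO^\circ$. We claim that
$$\eta(u,u')\,\eta(u+u',-u)=\chi_u\chi_{-u}$$
has no zero $q\in E^\circ\setminus p$. Otherwise, take $h\in K$ with a simple pole at $q$, no other pole on $E^\circ\setminus p$, and zeros of high order at the poles of $dz$. The elements of $\chi_u^{-1}W_u$ have poles of bounded order at those points, since $W_u$ is finitely generated over $Z$. So the residue theorem gives $h\chi_{-u}\in W_u^\perp=W_{-u}$. This contradicts $h\notin\cO^\circ$.

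Thus $\eta$ is a unit of $\cO^\circ$ with value $1$ at $p$. In case (3), $\eta=1$. In case (2), $\eta=t^m$, where $m$ is independent of $u,u'$ by continuity, and we replace $\chi$ by $t^{-m}\chi$. Now $\chi_u\chi_{u'}=\chi_{u+u'}$. So $\chi=e^{u\gamma(z)}$, and a gauge transformation makes $\chi=1$.

The Taylor coefficients of $T-\kappa$ in $y$ are now rational functions on $E$ over $\FF$. They are regular on $E^\circ$, and their poles have bounded order. So $T-\kappa$ is a polynomial in the first spectral parameter. Since $\kappa(z,y)+\kappa(y,z)$ is constant, \eqref{skew} shows that it is also a polynomial in the second.
\end{proof}

\begin{defi}
A {\bf double construction} is a family of subspaces
$$\fm^lM(\widehat\cO)\subset\Lambda_u\subset\fm^{-l}M(\widehat\cO),$$
with $l$ fixed, which depends holomorphically on $u$ in a disc around $0$ and satisfies
\begin{equation}\label{double}
\Lambda_u\Lambda_{u'}\subset\Lambda_{u+u'},\qquad\Lambda_u^\perp=\Lambda_{-u},\qquad\Lambda_u\cap\cL=0\ \text{ for }u\ne0.
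\end{equation}
It {\bf represents} a meromorphic function $T$ if $T(u;\cdot,y)a\in\Lambda_u\cap(\kappa(\cdot,y)a+\cL)$ for all $u\ne0$, all $y$ and all $a\in M$.
\end{defi}

\begin{pro}\label{correspond}
Every solution as in Proposition \ref{poly} is represented by a double construction. A double construction represents at most one function, and this function is a solution.
\end{pro}

\begin{proof}
Expand $\kappa(\cdot,y)a\in\mathfrak D$ in powers of $s$, respectively $y$. The closed span of the coefficients is $M[[t]]\times t^{-1}M[[t^{-1}]]$, respectively $z^{-1}M[[z^{-1}]]$. This is a complement of $\cL$. Passing from $\kappa$ to $T$ changes finitely many coefficients by elements of $\cL$. So for $u\in U^*$, the closed span $\Lambda_u$ of all $T(u;\cdot,y)a$ is a complement of $\cL$. It lies between $\fm^{l}M(\widehat\cO)$ and $\fm^{-l}M(\widehat\cO)$, with $l$ independent of $u$.

Equation \eqref{rb} gives $\Lambda_u\Lambda_{u'}\subset\Lambda_{u+u'}$. Equation \eqref{skew} and the residue theorem give $\Lambda_{-u}\subset\Lambda_u^\perp$. Equality holds because $\cL$ is an isotropic complement. A meromorphic curve in a finite-dimensional Grassmannian is holomorphic. So the family extends to $u=0$, and the first two relations in \eqref{double} persist by continuity.

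Uniqueness follows from $\Lambda_u\cap\cL=0$. If $T$ is represented, the difference of the two sides of \eqref{rb} lies in $\Lambda_{u+u'}$ and has no pole on $E^\circ$. So it is zero. Orthogonality and the residue theorem give \eqref{skew}, and the residue at $z=y$ gives non-degeneracy.
\end{proof}

\begin{lem}\label{bounded}
For a double construction, the unital $\widehat\cO$-algebra $\mathcal B$ generated by all the $\Lambda_u$ lies in $\fm^{-l}M(\widehat\cO)$.
\end{lem}

\begin{proof}
Let $m=nl+1$, let $u$ be so small that $mu$ lies in the disc, and let $x\in\Lambda_u$. If an eigenvalue of $x$ has a pole, its order is at least $1/n$. Then $x^m$ has an eigenvalue with a pole of order greater than $l$, which contradicts $x^m\in\Lambda_{mu}$. So $\tr\Lambda_u\subset\widehat\cO$ for small $u$.

Let $x_1(u),\dots,x_j(u)$ be holomorphic sections of the family. Then $\tr(x_1(u_1)\cdots x_j(u_j))$ lies in $\widehat\cO$ for small $u_1,\dots,u_j$. By analytic continuation, this holds for all $u_1,\dots,u_j$ in the disc. Thus $\tr\mathcal B\subset\widehat\cO$. Since $\mathcal B$ is an algebra containing $\fm^lM(\widehat\cO)$, the claim follows.
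\end{proof}

\section{Trigonometric solutions}

We classify the double constructions in case (2) and compute their solutions.

\begin{defi}\label{tdatum}
A {\bf trigonometric datum} consists of:
\begin{enumerate}
\item[(1)] a decomposition $\CC^n=\bigoplus_{i\in\ZZ/N}V_i$ into nonzero subspaces;
\item[(2)] a permutation $C$ of $\ZZ/N$ and a matrix $\Theta\in\GL_n(\CC)$ with $\Theta V_i=V_{C(i)}$;
\item[(3)] a proper subset $\Sigma\subset\ZZ/N$ such that $C(i+1)=C(i)+1$ for $i\in\Sigma$;
\item[(4)] numbers $c_i\in\CC$ such that $c_{i+1}=c_i$ for $i\in\Sigma$, and whose sum over each cycle of $C$ is nonzero.
\end{enumerate}
\end{defi}

For $k\in\ZZ$, let $\pi_k$ be the projection of $M$ onto $M_k=\bigoplus_i\Hom(V_i,V_{i+k})$. Define operators $\theta_k=\theta_k(u)$ on $M_k$ as follows. Whenever $i,i+1,\dots,i+k-1\in\Sigma$, put
\begin{align*}
\theta_kx&=e^{c_iu}\,\Theta x\Theta^{-1}&&\text{for }x\in\Hom(V_i,V_{i+k}),\ k\ge0,\\
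\theta_{-k}x&=e^{-c_iu}\,\Theta^{-1}x\Theta&&\text{for }x\in\Hom(V_{C(i)+k},V_{C(i)}),\ k>0.
\end{align*}
For $k=0$ the condition is empty. On all other blocks these operators are zero, so $\theta_k=0$ for $|k|\ge N$.

Each $\theta_k$ moves the blocks along $C$ or $C^{-1}$, or kills them. Hence $\det(1-\theta_k)$ is a product of factors $\det(1-e^{\pm cu}H)$, where $H$ is constant and $c\ne0$ is the sum of the $c_i$ over a cycle. So $1-\theta_k$ is invertible for small $u\ne0$. With $v=z-y$, put
\begin{equation}\label{trig}
T(u;z,y)=\sum_{k=0}^{N-1}e^{kv/N}\Big(\frac1{e^v-1}-\frac{\theta_k}{1-\theta_k}\Big)\pi_k+\sum_{k=1}^{N-1}e^{-kv/N}\frac{\theta_{-k}}{1-\theta_{-k}}\,\pi_{-k}.
\end{equation}

\begin{ex}
If all $V_i$ are lines and $C$ is a single cycle, then $(C,\Sigma)$ is an associative Belavin-Drinfeld structure in the sense of \cite{P2}. At the other extreme, take $n=N=2$, $C=\mathrm{id}$, $\Theta=1$ and $\Sigma=\emptyset$. Then
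$$r=\frac12\sum_{i=0,1}\Big(\coth\frac v2+\coth\frac{c_iu}2\Big)e_{ii}\otimes e_{ii}+\frac{e_{01}\otimes e_{10}+e_{10}\otimes e_{01}}{2\sinh(v/2)},$$
where $c_0,c_1\ne0$ are independent. If $c_0/c_1\notin\mathbb Q$, this solution has no period in $u$.
\end{ex}

\begin{thm}\label{thmtrig}
Formula \eqref{trig} defines a solution. Every solution in case {\rm(2)} of Theorem \ref{curve} is equivalent to one of these.
\end{thm}

We prepare the proof with three lemmas. Consider a strictly decreasing chain of $\CC[[t]]$-lattices $F_i\subset\CC((t))^n$ and a strictly increasing chain of $\CC[[t^{-1}]]$-lattices $G_j\subset\CC((t^{-1}))^n$, with
$$F_{i+\nu}=tF_i,\qquad G_{j+\nu'}=tG_j.$$
Put $\gr_iF=F_i/F_{i+1}$ and $\gr_jG=G_j/G_{j-1}$. Let $P\times Q\subset\mathfrak D$ be the stabilizer of the two chains, and let $J$ be the ideal acting by zero on all these quotients. The following facts are seen in adapted bases. The $P$-stable lattices are the $F_i$, and the $Q$-stable lattices are the $G_j$. We have $J=(P\times Q)^\perp$ and
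\begin{equation}\label{levi}
(P\times Q)/J=\prod_{i\in\ZZ/\nu}\End(\gr_iF)\times\prod_{j\in\ZZ/\nu'}\End(\gr_jG).
\end{equation}
The induced form is the trace form on the first product and its negative on the second.

\begin{lem}\label{glue}
For every double construction there are such chains with $\nu=\nu'$, a bijection $\sigma$ of $\ZZ$, isomorphisms $\theta:\gr_iF\to\gr_{\sigma(i)}G$ commuting with $t$, and numbers $c_i=c_{i+\nu}$, such that for small $u$
\begin{equation}\label{glued}
\Lambda_u=\{(x,x')\in P\times Q\ :\ x'\theta=e^{c_iu}\,\theta x\text{ on }\gr_iF\text{ for all }i\}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{bounded}, $\Lambda_0$ preserves a lattice $F_0$ and a lattice $G_0$. Choose composition series of the $(\CC+\Lambda_0)$-modules $F_0/tF_0$ and $G_0/t^{-1}G_0$, and extend them periodically to chains. Then $\Lambda_0\subset P\times Q$, so $J\subset\Lambda_0^\perp=\Lambda_0$. The algebra $\Lambda_0/J$ is Lagrangian in \eqref{levi} and has a faithful semisimple module. Hence $\Lambda_0/J=\prod_X\End(X)$, where $X$ runs over the classes of composition factors on which $\Lambda_0$ acts nontrivially.

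Let $X$ occur $m_X$ times in the first series and $m'_X$ times in the second. The unit of $\End(X)$ is isotropic, so $m_X=m_X'\ge1$. Let $m_0$ be the number of composition factors with zero action. Since $\Lambda_0/J$ has half the dimension of \eqref{levi},
$$\sum_X(\dim X)^2=\sum_Xm_X(\dim X)^2+\frac{m_0}2.$$
So all $m_X=1$ and $m_0=0$. This gives $\nu=\nu'$ and a matching of the quotients modulo $\nu$, which we lift to $\sigma$ and $\theta$. Thus \eqref{glued} holds for $u=0$. In particular $1\in\Lambda_0$, and $J$ is the Jacobson radical of $\Lambda_0$.

Choose a holomorphic section $e_u\in\Lambda_u$ with $e_0=1$. For small $u$, it is invertible in the finite-dimensional algebra $\mathcal B/\fm\mathcal B$, and hence in $\mathcal B$. The spaces $e_u\Lambda_0$ and $\Lambda_0e_u$ lie in $\Lambda_u$ and have the same codimension in $\mathcal B$ as $\Lambda_u$. So
$$\Lambda_u=e_u\Lambda_0=\Lambda_0e_u.$$
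Therefore $e_u$ normalizes $\Lambda_0$, its radical $J$, and $J^\perp=P\times Q$. It permutes the lattices of each chain. Its determinant is a unit of $\widehat\cO$, so it fixes them all.

Identify $\gr_iF$ with $\gr_{\sigma(i)}G$ by $\theta$, and let $e_u$ act on them by $\alpha$ and $\alpha'$. The corresponding component of $\Lambda_u/J$ is
$$\{(x,\alpha'\alpha^{-1}x)\}=\{(x,x\alpha^{-1}\alpha')\}.$$
So $\alpha'\alpha^{-1}$ is a scalar. It is holomorphic and multiplicative in $u$, so it equals $e^{c_iu}$.
\end{proof}

Let $\cV=\CC[t,t^{-1}]^n$, so that $\cL$ is the algebra of endomorphisms of $\cV$ commuting with $t$. We use the same letters $F,G$ for the induced filtrations of $\cV$, which have the same quotients. The spaces $F_i\cap G_j$ are finite-dimensional, exhaust $\cV$, and vanish when $i-j$ is large.

\begin{lem}\label{monomial}
There are a decomposition $\cV=\bigoplus_{a\in I}\cV_a$ into nonzero subspaces permuted by $t$, functions $f,g:I\to\ZZ$, and a permutation $C$ of $I$ commuting with $t$, such that
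$$F_i=\bigoplus_{f(a)\ge i}\cV_a,\qquad G_j=\bigoplus_{g(a)\le j}\cV_a,$$
and $\theta$ maps the image of $\cV_a$ in $\gr_{f(a)}F$ onto the image of $\cV_{Ca}$ in $\gr_{g(Ca)}G$.
\end{lem}

\begin{proof}
We first prove a finite-dimensional version. A \emph{glued space} is a finite family of nonzero finite-dimensional spaces, each with two filtrations $F,G$, together with a bijection from all nonzero $F$-quotients to all nonzero $G$-quotients and isomorphisms $\theta$ between corresponding quotients. We claim that the spaces have a decomposition which splits both filtrations and whose summands are permuted by $\theta$ in the sense of the lemma.

We use induction on the total dimension minus the number of spaces. If every $F$ is trivial, then so is every $G$, and there is nothing to prove. Otherwise we form a new glued space, whose spaces are the nonzero $F$-quotients. There are more of these, with the same total dimension. Each has a filtration $G'$ induced by $G$. It also has a filtration $F'$, obtained through $\theta$ from the filtration induced by $F$ on the corresponding $G$-quotient. The quotients of $F'$ and those of $G'$ are both identified with the spaces
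$$H_{ij}=(F_i\cap G_j)/(F_{i+1}\cap G_j+F_i\cap G_{j-1}),$$
and this defines the new gluing.

By induction, the $F$-quotients decompose into subspaces $X'_a$ with the following properties. The $X'_a$ split $G'$, the $\theta X'_a$ split the filtrations induced by $F$, and for some permutation $C$ the spaces $X'_{Ca}$ and $\theta X'_a$ map isomorphically onto the same subspace of some $H_{ij}$. Take a vector of $X'_{Ca}$ and the corresponding vector of $\theta X'_a$. Lift them to $x,x'\in F_i\cap G_j$. Then $x-x'=x_1+x_2$ with $x_1\in F_{i+1}\cap G_j$ and $x_2\in F_i\cap G_{j-1}$. So $x-x_1=x'+x_2$ lifts both vectors.

Doing this for a basis gives a common lift $X_{Ca}\subset F_i\cap G_j$ of $X'_{Ca}$ and $\theta X'_a$. The $X_a$ lift direct sum decompositions of all the $H_{ij}$, so they form a decomposition which splits both filtrations. This proves the claim.

The induction step applies to $\cV$ as well. Its $F$-quotients, taken modulo the action of $t$, form a finite glued space. We choose the lifts for one index in each $t$-orbit and translate them by the powers of $t$.
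\end{proof}

The next lemma uses the condition $\Lambda_u\cap\cL=0$.

\begin{lem}\label{order}
The decomposition can be chosen so that $I=\ZZ$, $t\cV_a=\cV_{a+N}$ for some $N>0$, the functions $f,g$ are non-decreasing, and $C(a+1)=C(a)+1$ whenever $f(a+1)=f(a)$.
\end{lem}

\begin{proof}
We have $g(Ca)=\sigma(f(a))$. Define two total preorders on $I$ by comparing lexicographically the sequences
$$\big(f(a),f(Ca),f(C^2a),\dots\big)\quad\text{and}\quad\big(g(a),g(C^{-1}a),g(C^{-2}a),\dots\big).$$
Modulo $t$, there are only finitely many pairs with equal values of $f$. So if $a,b$ are tied in the first preorder, the $C$-orbit of $(a,b)$ is periodic modulo $t$. Then $f(C^ma)=f(C^mb)$ for all $m\in\ZZ$, and $a,b$ are tied in the second preorder. The converse holds in the same way. We merge tied summands, which preserves the properties in Lemma \ref{monomial}. Both preorders become total orders.

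Suppose that $a>b$ in the first order and $a<b$ in the second. Let $k,l\ge0$ be the first places where the respective sequences differ, so that
$$f(C^ka)>f(C^kb),\qquad g(C^{-l}a)<g(C^{-l}b).$$
Then $f$ agrees on $C^ma,C^mb$ for $-l\le m<k$, and $g$ agrees on them for $-l<m\le k$.

Fix a small $u\ne0$. Choose nonzero maps $x_m:\cV_{C^mb}\to\cV_{C^ma}$ for $-l\le m\le k$, with $x_{m+1}=e^{c_iu}\theta x_m\theta^{-1}$ for $i=f(C^ma)$. Extend them to elements of $\cL$ which vanish on the other $t$-orbits of summands. All $x_m$ preserve both chains. Moreover, $x_k$ acts by zero on $\gr F$, and $x_{-l}$ acts by zero on $\gr G$. By \eqref{glued}, $\sum_mx_m\in\Lambda_u\cap\cL$. The pairs $(C^ma,C^mb)$ are distinct modulo $t$, since their $f$-sequences first differ at different places. So this sum is nonzero, a contradiction.

Thus the two orders coincide, and $f,g$ are non-decreasing. The fibers of $f$ are finite, so $I\cong\ZZ$ as an ordered set and $t$ acts by a positive shift. By the definition of the first order, $C$ maps each fiber of $f$ increasingly onto a fiber of $g$. These fibers are intervals, which gives the last assertion.
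\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtrig}]
Take a solution in case (2), and apply Propositions \ref{poly} and \ref{correspond} and the three lemmas. Bases of $\cV_0,\dots,\cV_{N-1}$ together form a $\CC[t,t^{-1}]$-basis of $\cV$. Let $\varphi(z)$ be the matrix whose columns are these vectors, with those from $\cV_a$ multiplied by $e^{-az/N}$. Apply the gauge transformation $\Ad\varphi$, and transport $\cV$, $\cL$ and $\Lambda_u$ with it. Then
\begin{equation}\label{principal}
\cV_a=e^{az/N}V_{a\bmod N},\qquad\cL=\bigoplus_{k\in\ZZ}e^{kz/N}M_k
\end{equation}
for a decomposition $\CC^n=\bigoplus V_i$. The permutation $C$ descends to $\ZZ/N$, and $\theta$ defines $\Theta$. Let $\Sigma$ be the set of classes of those $a$ with $f(a+1)=f(a)$, and rename $c_{f(a)}$ as $c_a$. All conditions of Definition \ref{tdatum} hold, except perhaps the one on cycles.

Let $k\ge0$. Every element of $e^{kz/N}M_k$ preserves $F$. Its block from $\cV_a$ to $\cV_{a+k}$ acts nontrivially on $\gr F$ only if $f(a)=f(a+k)$, and it preserves $G$ only if $g(a)=g(a+k)$. For $k<0$ the roles of $F$ and $G$ are exchanged. So \eqref{glued} says that $\Lambda_u$ is the closed span of
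\begin{equation}\label{graded}
e^{kz/N}(x,\theta_kx)\quad(k\ge0),\qquad e^{kz/N}(\theta_kx,x)\quad(k<0),\qquad x\in M_k.
\end{equation}
Thus $\Lambda_u\cap\cL=0$ if and only if all $1-\theta_k$ are invertible. If the $c_i$ had sum zero over a cycle, then $\theta_0$ would fix a nonzero combination of the projections onto the $V_i$ in that cycle. Hence we have a trigonometric datum.

Conversely, start from a trigonometric datum and define $\cV$ by \eqref{principal}. Define $F$ by cutting $\ZZ$ after each $a\notin\Sigma$, and $G$ by cutting after each $a\notin C(\Sigma)$. Then $\Theta$ identifies the quotients of the two chains. So \eqref{glued} defines a family satisfying the first two relations in \eqref{double}. By \eqref{graded}, it satisfies the third for small $u\neq0$.

By Proposition \ref{correspond}, it remains to show that this family represents \eqref{trig}. Modulo $2\pi i$, the only pole of \eqref{trig} is a simple pole at $v=0$ with residue $1$. The coefficients of $e^{kv/N}$ in its expansions at $t=0$ and $t=\infty$ form the pairs
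$$-\Big(\frac1{1-\theta_k},\frac{\theta_k}{1-\theta_k}\Big)\pi_k\quad(k\ge0),\qquad\Big(\frac{\theta_k}{1-\theta_k},\frac1{1-\theta_k}\Big)\pi_k\quad(k<0).$$
Their values have the form \eqref{graded}, as required.
\end{proof}

\section{Rational solutions and Connes cocycles}

We reduce case (3) to data inside $M$ and complete the proof of Theorem \ref{main}.

\begin{defi}\label{rdatum}
A {\bf rational datum} consists of an integer $0\le k<n$, a holomorphic family of subspaces $S_u\subset M$ with $S_uS_{u'}\subset S_{u+u'}$, and a meromorphic family of bilinear pairings $\beta_u:S_u\times S_{-u}\to\CC$. Both families are defined near $u=0$. For generic parameters we require:
\begin{enumerate}
\item[(1)] $\beta_u(a,a')=-\beta_{-u}(a',a)$;
\item[(2)] $\beta_{u_1}(a_1,a_2a_3)+\beta_{u_2}(a_2,a_3a_1)+\beta_{u_3}(a_3,a_1a_2)=0$ whenever $a_i\in S_{u_i}$ and $u_1+u_2+u_3=0$;
\item[(3)] $S_u+\fp=M$, and $\beta_u$ pairs $S_u\cap\fp$ non-degenerately with $S_{-u}\cap\fp$. Here $\fp\subset M$ is the stabilizer of the span of the first $k$ basis vectors.
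\end{enumerate}
\end{defi}

Conditions (1) and (2) are the conformal version of the definition of a Connes cocycle (\cite{Bai}). Put $d=\diag(z,\dots,z,1,\dots,1)$, with $k$ entries equal to $z$.

\begin{thm}\label{thmrat}
Given a rational datum and a small $u\neq0$, there is a unique function $T(u;z,y)a\in a/(z-y)+M[z]$ whose expansion at $z=\infty$ satisfies
$$d^{-1}\big(T(u;z,y)a\big)d=a_0+a_1z^{-1}+O(z^{-2}),$$
where $a_0\in S_u$ and $\tr(a_1a')=\beta_u(a_0,a')$ for all $a'\in S_{-u}$. This $T$ is a solution, and $T-1/(z-y)$ has degree at most one in each of $z,y$. Every solution in case {\rm(3)} of Theorem \ref{curve} is equivalent to one of these.
\end{thm}

\begin{proof}
Take a solution in case (3) and its double construction. By Lemma \ref{bounded}, all the $\Lambda_u$ preserve one $\CC[[z^{-1}]]$-lattice. By the Birkhoff factorization, a gauge transformation in $\GL_n(\CC[z])$ brings this lattice to the form $\diag(z^{k_1},\dots,z^{k_n})\,\CC[[z^{-1}]]^n$ with $k_1\ge\dots\ge k_n$. Its stabilizer is
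$$\mathbb O=\{x\in\mathfrak D:\deg x_{ij}\le k_i-k_j\}.$$
We have $z^{-2}\mathbb O=\mathbb O^\perp\subset\Lambda_{-u}^\perp=\Lambda_u$. Since $\Lambda_u\cap M[z]=0$, it follows that $k_1-k_n\le1$. So $\mathbb O=d\,M[[z^{-1}]]\,d^{-1}$ for some $k$.

It remains to describe the double constructions lying between $z^{-2}\mathbb O$ and $\mathbb O$. The map $x\mapsto d^{-1}xd$ identifies $\mathbb O/z^{-2}\mathbb O$ with $M\oplus\varepsilon M$, where $\varepsilon=z^{-1}$ and $\varepsilon^2=0$. Up to sign, the form becomes $\langle a+\varepsilon b,a'+\varepsilon b'\rangle=\tr(ab'+ba')$. The space $M[z]\cap\mathbb O$ maps isomorphically onto $\fp\oplus\varepsilon\fp^\perp$.

Let $\bar\Lambda_u$ be the image of $\Lambda_u$. For generic $u$, let $S_u$ be its projection to $M$, and extend this family holomorphically. The relation $\bar\Lambda_u^\perp=\bar\Lambda_{-u}$ gives $\bar\Lambda_u\cap\varepsilon M=\varepsilon S_{-u}^\perp$. So this relation is equivalent to
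$$\bar\Lambda_u=\{a+\varepsilon b\ :\ a\in S_u,\ \tr(ba')=\beta_u(a,a')\text{ for all }a'\in S_{-u}\}$$
for a pairing $\beta_u$ satisfying (1).

Given this, multiplicativity means that $\langle x_1x_2,x_3\rangle=0$ for all $x_i=a_i+\varepsilon b_i\in\bar\Lambda_{u_i}$ with $u_1+u_2+u_3=0$. We have
$$\langle x_1x_2,x_3\rangle=\tr(b_1a_2a_3)+\tr(b_2a_3a_1)+\tr(b_3a_1a_2).$$
So multiplicativity is equivalent to $S_uS_{u'}\subset S_{u+u'}$ together with (2).

Next consider $\bar\Lambda_u\cap(\fp\oplus\varepsilon\fp^\perp)$. Its intersection with $\varepsilon M$ is $\varepsilon(S_{-u}+\fp)^\perp$. Its projection to $M$ is the set of $a\in S_u\cap\fp$ with $\beta_u(a,S_{-u}\cap\fp)=0$. So the condition $\Lambda_u\cap M[z]=0$ is equivalent to (3).

Finally, $\bar\Lambda_u$ and $\fp\oplus\varepsilon\fp^\perp$ both have dimension $n^2$. So (3) gives $\mathbb O=\Lambda_u\oplus(M[z]\cap\mathbb O)$. The function $a/(z-y)$ lies in $\mathbb O$, and $T(u;z,y)a$ is its projection to $\Lambda_u$. This is a solution by Proposition \ref{correspond}. The elements of $M[z]\cap\mathbb O$ have degree at most one in $z$. The class of $a/(z-y)$ modulo $z^{-2}\mathbb O$ has degree at most one in $y$. This gives the bound on the degrees.
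\end{proof}

\begin{ex}
For $k=0$ we get $T=1/(z-y)+R(u)$, where $R(u)a\in S_u$ is defined by $\beta_u(R(u)a,a')=\tr(aa')$ for $a'\in S_{-u}$. Direct substitution in \eqref{rb} shows that $1/(z-y)+R(u)$ is a solution exactly when $R$ satisfies \eqref{skew} and the identity in Remark \ref{conformal}. So class (d) contains a copy of every antisymmetric solution of the equation of \cite{HB} in $\Cur(M)$. It also contains the solutions with $R(u)a=h(u)\tr(xa)\,x$, where $x^2=0$ and $h$ is any odd meromorphic function; compare \cite[Section 1]{P2}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
A solution without a pole along $z=y$ is covered by Proposition \ref{nopole}. Any other solution falls into one of the three cases of Theorem \ref{curve}, by Proposition \ref{pole}. These cases, with their converses, are Theorems \ref{thmell}, \ref{thmtrig} and \ref{thmrat}.
\end{proof}

We end with a consequence for the conformal setting of \cite{HB}, where the dependence on $u$ is polynomial.

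\begin{cor}
A non-degenerate antisymmetric solution of \eqref{aybe} without a pole along $u=0$ is equivalent to a rational solution of class {\rm(d)}. A solution which is not equivalent to one of class {\rm(d)} is equivalent to a function of $(u,z-y)$ which is meromorphic on all of $\CC^2$.
\end{cor}

\begin{proof}
Equivalence preserves regularity along $u=0$. In classes (a) and (b), the value $T(u;z,y)1$ is $1/u$ and $\Phi(u,z-y)$ respectively. In class (c), the operator $1-\theta_0(0)$ kills the identity matrix, so $(1-\theta_0(u))^{-1}$ is singular at $u=0$. Hence all three classes have a pole along $u=0$. The second assertion follows from their formulas.
\end{proof}

\end{document}
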